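\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbf C}
\newcommand{\R}{\mathbf R}
\newcommand{\N}{\mathbf N}
\newcommand{\HH}{\mathbf H}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\z}{\zeta}
\newcommand{\ov}{\overline}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1.}\ }
\newcommand{\epf}{\hfill$\Box$\medskip}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\large\bf RECIPROCALS of POLYNOMIALS on the HALF-LINE:\\
the MEINARDUS--VARGA PROBLEM}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $f$ be positive and tend to infinity on $[0,\infty)$. A necessary and
sufficient growth condition is found for $1/f$ to be approximable there by
reciprocals of polynomials at a geometric rate. This solves the
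Meinardus--Varga problem. Andrievskii's question whether the known necessary
condition in terms of Green's functions is sufficient is answered in the
negative. That condition guarantees the error $\exp(-cn/\log n)$ in degree
$n$, and this estimate is sharp up to the value of $c$.
\end{abstract}

\section{Introduction and Main Results}

Let $f$ be an entire function such that
\begin{equation}\label{1.1}
f>0\ \text{ on }\R^+:=[0,\infty),\qquad \lim_{x\to+\infty}f(x)=\infty .
\end{equation}
For $n\in\N:=\{1,2,\dots\}$ let
$$
\rho_n(f):=\inf_p\left\|\frac1f-\frac1p\right\|_{\R^+},
$$
where $\|\cdot\|_S$ is the supremum norm on $S$ and $p$ runs through the real
polynomials of degree at most $n$. The Meinardus--Varga problem is to describe
the functions with the geometric convergence property
\begin{equation}\label{1.2}
\limsup_{n\to\infty}\rho_n(f)^{1/n}<1 .
\end{equation}

Cody, Meinardus, and Varga \cite{cmv} proved (\ref{1.2}) for $f(x)=e^x$ in
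connection with numerical methods for the heat equation. Meinardus and Varga
\cite{mv} extended this to entire functions of perfectly regular growth with
nonnegative coefficients. By a converse theorem of Meinardus, Reddy, Taylor,
and Varga \cite{mrtv}, a continuous function satisfying (\ref{1.1}) and
(\ref{1.2}) is the restriction of an entire function, so that no generality is
lost in our assumption. They also showed that, on the ellipses of a fixed shape
with foci $0$ and $x$, such a function is bounded by a power of $\|f\|_{[0,x]}$
as $x\to\infty$. Henry and Roulier \cite{hr} found that this is not enough for
(\ref{1.2}). The known sufficient conditions add restrictions on the
coefficients or on the oscillation of $f$; see \cite{mrtv,rt,hr} and the survey
\cite[Section 4]{and}.

For $r>\min_{\R^+}f$ denote by $E_r$ the closure of $\{x\in\R^+:f(x)<r\}$.
It is a finite union of nondegenerate compact intervals. For any such union $E$
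let $g_E$ be Green's function of $\ov\C\setminus E$ with pole at infinity,
extended by zero to $E$, and let
$$
E_r(s):=\{z\in\C:g_{E_r}(z)<\log s\},\qquad s>1 .
$$
Andrievskii, Blatt, and Kovacheva (see the account in \cite[Section 4]{and})
showed that (\ref{1.2}) implies, with some $s>1$ and $\theta\ge1$,
\begin{equation}\label{1.3}
\|f\|_{E_r(s)}\le r^\theta\quad\text{for all large }r .
\end{equation}
Andrievskii \cite[Section 4.4, Problem 6]{and} asked whether (\ref{1.2}) and
(\ref{1.3}) are equivalent, which would have settled the Meinardus--Varga
problem.

They are not equivalent, but a criterion is obtained if Green's function is
replaced by its discrete counterpart
$$
\La_m(z,E):=\max\{|p(z)|:\ \deg p\le m,\ \|p\|_E\le1\},\qquad m\in\N,
$$
where $p$ may have complex coefficients. By the Bernstein--Walsh inequality
(see \cite[Theorem 5.5.7]{ran}),
\begin{equation}\label{1.4}
\La_m(z,E)\le e^{mg_E(z)},\qquad z\in\C .
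\end{equation}

\begin{thm}\label{th1}
For an entire function $f$ satisfying (\ref{1.1}) the following conditions are
equivalent.

(a) The geometric convergence (\ref{1.2}) holds.

(b) There are $A>0$ and $\theta\ge1$ such that for all large $r$, with
$m:=\lceil A\log r\rceil$,
\begin{equation}\label{1.5}
|f(z)|\le r^\theta\quad\text{whenever }z\in\C\text{ and }\La_m(z,E_r)\le r .
\end{equation}

(c) There are $A,\delta>0$ and $\theta\ge1$ such that for all large $r$, with
$m:=\lceil A\log r\rceil$, and for every interval $I\subset E_r$,
\begin{align}
|f(z)|&\le r^\theta\quad\text{whenever }z\in\C\text{ and }
\dist(z,I)\le\delta|I|,\label{1.6}\\
f(x)&\le r^\theta\quad\text{whenever }x\in\R^+\text{ and }
\La_m(x,E_r)\le r.\label{1.7}
\end{align}
\end{thm}

Here $|I|$ is the length of $I$ and $\lceil t\rceil$ is the least integer not
smaller than $t$. Condition (\ref{1.6}) is the ellipse condition of
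\cite{mrtv}, imposed on all intervals instead of $[0,x]$ only. Condition
(\ref{1.7}) concerns only the position of the sublevel sets of $f$ on the
half-line. Up to a factor $m+1$, which is immaterial here, $\La_m(\cdot,E)$ is
given explicitly by the Fekete points of $E$ (Lemma \ref{lem1}). To our
knowledge, no condition that is both necessary and sufficient for (\ref{1.2})
was previously available.

The next two theorems determine how much (\ref{1.3}) alone yields. Let $k(r)$
be the number of components of $E_{2r}$ that meet $E_r$.

\begin{thm}\label{th2}
Let an entire function $f$ satisfy (\ref{1.1}) and, for some $s>1$ and
$\theta\ge1$, (\ref{1.3}). Then for all large $r$ we have $k(r)\le c_1\log r$
and
\begin{equation}\label{1.8}
\rho_n(f)\le 1/r\quad\text{for }n\ge c_2\log r\,\log(k(r)+1).
\end{equation}
In particular, for all large $n$,
\begin{equation}\label{1.9}
\rho_n(f)\le\exp\left(-\frac{c_3n}{\log n}\right).
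\end{equation}
\end{thm}

Thus (\ref{1.3}) implies (\ref{1.2}) if $k(r)$ is bounded. In general the
logarithm in (\ref{1.9}) cannot be replaced by a function of smaller order.

\begin{thm}\label{th3}
There is an entire function $f$ which satisfies (\ref{1.1}), satisfies
(\ref{1.3}) for every $s>1$ with $\theta=15+12\log s$, and for which
\begin{equation}\label{1.10}
\rho_n(f)\ge\exp\left(-\frac{9n}{\log n}\right)
\quad\text{for infinitely many }n .
\end{equation}
\end{thm}

The reason for Theorem \ref{th3} is a rounding effect. Equilibrium measure may
give any mass to an interval, while a polynomial has an integer number of zeros
near it. For a fixed set the resulting loss is bounded (cf.\ Widom
\cite{wid}). For the varying sets $E_r$ it accumulates like the harmonic series.

The proofs use Hermite's interpolation formula on lemniscates, as in Walsh
\cite{wal}, the Fej\'er--Riesz factorization, and an estimate for residual
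polynomials due to Christiansen, Simon, and Zinchenko \cite{csz}. The standard
facts of potential theory that we need can be found in \cite{ran}.

Throughout, $c,c_1,\dots$ are positive constants which may depend on $f$, $s$,
and $\theta$, but not on $r$ or $n$. Their numbering starts anew in each
section. We write $\HH:=\{z:\Im z>0\}$. The letter $E$ always stands for a
finite union of nondegenerate compact real intervals, and $\mu_E$ is its
equilibrium measure. Note that $\La_m(\ov z,E)=\La_m(z,E)$, and that
$\La_m(z,E)$ does not increase when $E$ is enlarged.

\section{Hermite-Type Polynomials}

In this section we construct approximants to $1/f$ from the bound (\ref{1.5}).
First we replace $\La_m$ by the modulus of one polynomial.

\begin{lem}\label{lem1}
For every $E$ and $m\in\N$ there is a polynomial $q$ of degree $m$, without
zeros in $\ov\HH$, such that $\|q\|_E\le1$ and
\begin{equation}\label{2.1}
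|q(z)|\le\La_m(z,E)\le(m+1)|q(z)|,\qquad z\in\ov\HH .
\end{equation}
\end{lem}

\pf{Proof}
Let $l_0,\dots,l_m$ be the fundamental Lagrange polynomials for $m+1$ Fekete
points of $E$. Then $\|l_j\|_E=1$ and $\sum_jl_j\equiv1$. The polynomial
$(m+1)^{-1}\sum_jl_j^2$ has degree $2m$ and is positive on $\R$. Hence on $\R$
it equals $|q|^2$, where $q$ has degree $m$ and all its zeros in the open lower
half-plane. Clearly $\|q\|_E\le1$, which gives the first inequality in
(\ref{2.1}). If $\deg p\le m$ and $\|p\|_E\le1$, then
$|p|\le\sum_j|l_j|\le(m+1)|q|$ on $\R$. The maximum principle for the bounded
function $p/q$ extends this inequality to $\ov\HH$.
\epf

We also need an estimate which does not depend on the size or position of the
components of a lemniscate. Its proof is postponed to Section 3.

\begin{lem}\label{lem2}
Let $q$ be a polynomial of degree $m\ge1$, let $\la>0$, and suppose that
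$q'\ne0$ on $\Gamma:=\{\z:|q(\z)|=\la\}$. If $|q(z)|\le\la/2$ or
$|q(z)|\ge2\la$, then
$$
\int_\Gamma\frac{|d\z|}{|\z-z|}\le20m^3 .
$$
\end{lem}

Let $f$ satisfy (\ref{1.1}), and suppose that (\ref{1.5}) holds for some
$\theta\ge1$, $m\in\N$, and $r>\min_{\R^+}f$ with
\begin{equation}\label{2.2}
r\ge64(m+1)^2,\qquad r\ge(\min\nolimits_{\R^+}f)^{-2}.
\end{equation}
Take $q$ from Lemma \ref{lem1} with $E=E_r$. Choose
$$
\frac r{2(m+1)}\le\la\le\frac r{m+1}
$$
so that $q'\ne0$ on $\Gamma=\{|q|=\la\}$ and $\Gamma$ meets $\R$ transversally.
Only finitely many values of $\la$ are excluded. Let
$\gamma:=\Gamma\cap\ov\HH$, oriented so that $\{|q|<\la\}$ lies on its left.
By (\ref{2.1}) and (\ref{1.5}), $|f|\le r^\theta$ on $\gamma$.

The union of $\{z\in\ov\HH:|q(z)|<\la\}$ and its mirror image in $\R$ is a
bounded open set whose boundary consists of $\gamma$ and its mirror image.
Since $f$ is real on $\R$, Cauchy's formula for this set reads
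$$
f(x)=\frac1\pi\,\Im\int_\gamma\frac{f(\z)\,d\z}{\z-x},
\qquad x\in\R,\quad |q(x)|<\la .
$$
Let $N$ be the even integer in $[2\theta+7,2\theta+9)$. The function
$$
h(z):=\frac1\pi\int_\gamma\frac{f(\z)}{\z-z}
\left(1-\frac{q(z)^N}{q(\z)^N}\right)d\z
$$
is a polynomial of degree less than $Nm$, and so is $p(x):=\Im h(x)$,
$x\in\R$. Put $B:=7m^3r^\theta$. By Lemma \ref{lem2},
\begin{equation}\label{2.3}
|f(x)-p(x)|\le B\left(\frac{|q(x)|}\la\right)^N,
\qquad x\in\R,\quad|q(x)|\le\la/2 .
\end{equation}
The same lemma gives $|h(z)|\le2B(|q(z)|/\la)^N$ for all complex $z$ with
$|q(z)|\ge2\la$. By the maximum principle, $|h|\le2B\cdot2^N$ on
$\{|q|\le2\la\}$. Therefore
\begin{equation}\label{2.4}
|p(x)|\le2B\left(\frac{4|q(x)|}\la\right)^N,
\qquad x\in\R,\quad|q(x)|\ge\la/2 .
\end{equation}

Since $N$ is even,
$$
P(x):=p(x)+3B\left(\frac{4|q(x)|}\la\right)^N,\qquad x\in\R,
$$
is a real polynomial of degree $Nm$. By (\ref{2.3}), $P\ge f$ where
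$|q|\le\la/2$. By (\ref{2.4}), $P\ge B\ge r$ on the rest of $\R$. Hence both
$f$ and $P$ are at least $r$ on $\R^+\setminus E_r$, and $|1/f-1/P|\le1/r$
there. On $E_r$ we have $|q|\le1\le\la/2$. Moreover, (\ref{2.2}) gives
$4/\la\le r^{-1/2}$ and $4B\le r^{\theta+3/2}$. Thus on $E_r$
$$
0\le P-f\le4B(4/\la)^N\le r^{-2},\qquad
0\le\frac1f-\frac1P\le\frac{r^{-2}}{f^2}\le\frac1r .
$$
We have proved the following direct theorem.

\begin{thm}\label{th4}
Let an entire function $f$ satisfy (\ref{1.1}). If (\ref{1.5}) and (\ref{2.2})
hold for some $\theta\ge1$, $m\in\N$, and $r>\min_{\R^+}f$, then
$\rho_n(f)\le1/r$ for $n\ge(2\theta+9)m$.
\end{thm}

\section{Properties of Lemniscates and of $\La_m$}

The next lemma transfers information about $\La_m$ from the plane to the
half-line.

\begin{lem}\label{lem3}
Let $E\subset\R^+$, $z\in\C\setminus\R^+$, and $\eta>0$. Let $z_*$ be the point
of $\R^+$ nearest to $z$, and let $d:=|z-z_*|$. Then
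$$
\La_m(t,E)\le(1+\eta)^m\La_m(z,E),\qquad z_*\le t\le z_*+\eta d .
$$
\end{lem}

\pf{Proof}
We may assume that $\Im z\ge0$. Let $p(w)=\alpha\prod_j(w-a_j)$ have degree at
most $m$ and $\|p\|_E\le1$. If $\Re z>0$, let $b_j$ be the one of
$a_j,\ov{a_j}$ that lies in the closed lower half-plane. If $\Re z\le0$, let
$b_j:=|a_j|$. In both cases $|w-b_j|\le|w-a_j|$ for $w\in\R^+$, and
$$
|z-b_j|\ge|z_*-a_j|,\qquad|z-b_j|\ge d .
$$
Hence $\tilde p(w):=\alpha\prod_j(w-b_j)$ satisfies $\|\tilde p\|_E\le1$, while
$$
|t-a_j|\le|z_*-a_j|+\eta d\le(1+\eta)|z-b_j| .
$$
It follows that $|p(t)|\le(1+\eta)^m|\tilde p(z)|\le(1+\eta)^m\La_m(z,E)$.
\epf

\pf{Proof of Lemma \ref{lem2}}
Write $\z=z+te^{i\varphi}$, so that
$|d\z|/|\z-z|\le|d\varphi|+|d\log t|$. Every ray from $z$ meets $\Gamma$ in at
most $2m$ points. So does every circle centered at $z$, apart from finitely
many which may lie in $\Gamma$. The integral is therefore at most
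$4\pi m+2m\ell$, where $\ell:=\int_Sdt/t$ and $S$ is the set of radii of the
circles that meet $\Gamma$.

Let $\alpha$ be the leading coefficient of $q$, let $t_1,\dots,t_m$ be the
distances from $z$ to its zeros, and let
$$
\Phi(t):=\log|\alpha|+\sum_j\log\max(t,t_j).
$$
Discard the intervals $[t_j/(4m),4mt_j]$ with $t_j>0$. They contribute at most
$2m\log(4m)$ to $\ell$. For any other $t>0$,
$$
\bigl|\log|q(z+te^{i\varphi})|-\Phi(t)\bigr|\le\frac m{4m-1}\le\frac13 .
$$
If such a $t$ belongs to $S$, then $|\Phi(t)-\log\la|\le1/3$. This is impossible
for $t<\min_jt_j$, because there $\Phi(t)=\log|q(z)|$. For $t>\min_jt_j$ the
function $\Phi$ increases at least as fast as $\log t$. Hence
$\ell\le2m\log(4m)+2/3$, and $4\pi m+2m\ell\le20m^3$.
\epf

\pf{Proof of Theorem \ref{th1}}
(a)$\Rightarrow$(c). There are $\kappa>0$ and polynomials $p_n$, $\deg p_n\le n$,
with $\|1/f-1/p_n\|_{\R^+}\le e^{-2\kappa n}$ for large $n$. Let $A:=2/\kappa$,
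let $r$ be large, and let $m:=\lceil A\log r\rceil$, so that
$e^{-2\kappa m}\le r^{-4}$. For $n\ge m$ we have on $E_r$
$$
0<p_n\le2r,\qquad|f-p_n|\le2r^2e^{-2\kappa n}.
$$
We first recall the telescoping argument that gives (\ref{1.3}). By
(\ref{1.4}), on $E_r(e^\kappa)$,
$$
|p_m|+\sum_{n\ge m}|p_{n+1}-p_n|\le
2re^{\kappa m}+4r^2\sum_{n\ge m}e^{-2\kappa n}e^{\kappa(n+1)}\le cr^3\le r^4 .
$$
Thus $p_n$ converges uniformly on $E_r(e^\kappa)$. By the minimum principle,
each component of this set contains an interval of $E_r$, so the limit is $f$.
This proves (\ref{1.3}) with $s=e^\kappa$ and $\theta=4$.

If $I\subset E_r$, then $g_{E_r}\le g_I$. Also $g_I(z)<\kappa$ when
$\dist(z,I)\le\delta|I|$, where $\delta$ depends only on $\kappa$. This gives
(\ref{1.6}). Finally, if $x\in\R^+$ and $f(x)>r^4$, then $|p_m(x)|\ge r^4/2$,
whence $\La_m(x,E_r)\ge r^3/4>r$. This gives (\ref{1.7}).

(c)$\Rightarrow$(b). Let $r$ be large, $m:=\lceil A\log r\rceil$, and
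$m':=\lceil3A\log r\rceil\ge2m$. Suppose that $\La_{m'}(z,E_r)\le r$. Since
$\La_m^2\le\La_{2m}$, we have $\La_m(z,E_r)\le\sqrt r$. If $z\in\R^+$, then
$f(z)\le r^\theta$ by (\ref{1.7}).

Otherwise apply Lemma \ref{lem3} with $\eta:=1/(4A)$, for which
$(1+\eta)^m\le\sqrt r$, and consider the intervals
$$
I_j:=[z_*,z_*+(1+\delta)^j\eta d],\qquad j=0,1,\dots
$$
On $I_0$ we have $\La_m(\cdot,E_r)\le r$, so $f\le r^\theta$ there by
(\ref{1.7}). Since $f$ is analytic and nonconstant, this means that
$I_0\subset E_{r^\theta}$. By (\ref{1.6}) and induction,
$I_j\subset E_{r_j}$ with $r_j:=r^{\theta^{j+1}}$. Fix $j$, independent of $r$
and $z$, such that $\delta\eta(1+\delta)^j\ge1$. Then
$\dist(z,I_j)\le\delta|I_j|$, and (\ref{1.6}) gives
$|f(z)|\le r^{\theta^{j+2}}$. Hence (b) holds with the constants $3A$ and
$\theta^{j+2}$.

(b)$\Rightarrow$(a). For large $r$ the inequalities (\ref{2.2}) hold with
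$m=\lceil A\log r\rceil$. By Theorem \ref{th4}, $\rho_n(f)\le1/r$ for
$n\ge(2\theta+9)\lceil A\log r\rceil$, and (\ref{1.2}) follows.
\epf

\section{The Green Function Condition}

We begin with a converse of (\ref{1.4}) in which the set enters only through
the number of its intervals and a lower bound for their masses.

\begin{lem}\label{lem4}
Let $E$ consist of $k$ disjoint intervals, each of $\mu_E$-measure at least
$1/L$, and let $M:=2L(1+\log k)$. Then
$$
\La_m(z,E)\ge\frac{e^{(m-M)g_E(z)}}{2(m+1)},\qquad z\in\C,\quad m\in\N .
$$
\end{lem}

\pf{Proof}
Let $x\in\R\setminus E$, and let $G$ be Green's function of $\ov\C\setminus E$
with pole at $x$, so that $G(\infty)=g_E(x)$. The upper bound of Christiansen,
Simon, and Zinchenko \cite[Sections 1 and 3]{csz} for the norm
$1/\La_m(x,E)$ of the residual polynomial states that
\begin{equation}\label{4.1}
\La_m(x,E)\ge e^{-\Sigma}\cosh(mg_E(x)).
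\end{equation}
Here $\Sigma$ is the sum of the critical values of $G$, that is, the sum of its
maxima over those components of $(\R\cup\{\infty\})\setminus E$ which do not
contain $x$.

Let $t\in\R\setminus E$, $t\ne x$, and let $E'$ be the part of $E$ between $x$
and $t$. We claim that
\begin{equation}\label{4.2}
\mu_E(E')\,G(t)\le g_E(x).
\end{equation}
This is obvious if $G(t)\le g_E(x)$. Otherwise take $h$ with $g_E(x)<h<G(t)$.
The open set $\{G>h\}$ is bounded and symmetric in $\R$. It is connected,
because each of its components contains the pole. Join $x$ to $t$ by a path in
this set. By symmetry the path can be folded into $\ov\HH$. Together with its
mirror image it then forms a closed curve on which $G>h$ and which winds once
around each point of $E'$.

The component $\Omega$ of the complement of this curve that contains $\infty$
is therefore disjoint from $E'$. Let $\omega$ be the harmonic measure of $E'$
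in $\ov\C\setminus E$. On the boundary of $\Omega\setminus E$ we have
$\omega\le G/h$. Hence $\mu_E(E')=\omega(\infty)\le g_E(x)/h$, and letting
$h\to G(t)$ we obtain (\ref{4.2}).

For each $j=1,\dots,k$, at most two components of $\R\setminus E$ are separated
from $x$ by exactly $j$ intervals of $E$. On them $G\le Lg_E(x)/j$ by
(\ref{4.2}). Consequently $\Sigma\le Mg_E(x)$, and (\ref{4.1}) yields
$$
\La_m(x,E)\ge\tfrac12e^{(m-M)g_E(x)} .
$$
This is trivially true for $x\in E$ as well.

Now take $q$ from Lemma \ref{lem1}. The function $\log|q|-(m-M)g_E$ is harmonic
in $\HH$, continuous on $\ov\HH$, and tends to $+\infty$ at infinity. By
(\ref{2.1}) it is at least $-\log(2m+2)$ on $\R$, and hence in $\ov\HH$. It
remains to use $\La_m\ge|q|$ and symmetry.
\epf

Next we show that (\ref{1.3}) prevents $f$ from oscillating on an interval of
very small mass.

\begin{lem}\label{lem5}
Let $f$ be as in Theorem \ref{th2}, let $r$ be large, and let $E$ be the union
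of the components of $E_{2r}$ that meet $E_r$. Then $\mu_E(I)\ge c/\log r$ for
each component $I$ of $E$.
\end{lem}

\pf{Proof}
Let $g:=g_E$, $\sigma:=\log s$, and $N:=\theta\sigma^{-1}\log(2r)$. Since
$g\ge g_{E_{2r}}$, it follows from (\ref{1.3}) that
\begin{equation}\label{4.3}
|f(z)|\le(2r)^\theta\quad\text{if }g(z)<\sigma .
\end{equation}
The maximum principle for $\log|f|-Ng$ in $\{0<g<\sigma\}$ then gives
\begin{equation}\label{4.4}
|f(z)|\le2r\,e^{Ng(z)}\quad\text{if }g(z)<\sigma .
\end{equation}

Let $x_0\in I\cap E_r$, $y_0:=10|I|$, and $\Delta:=\{z:|z-x_0|<y_0\}$. The
function $g$ is positive and harmonic in $\HH$, so $g(x+iy)/y$ does not increase
in $y>0$. At an interior point $x$ of $I$ its limit as $y\to0$ is
$\pi\,d\mu_E/dx$. Hence
$$
\pi\mu_E(I)\ge\frac1{y_0}\int_Ig(x+iy_0)\,dx\ge\frac1{10}\min_{x\in I}g(x+iy_0).
$$
By Harnack's inequality, the values $g(x+iy_0)$ with $|x-x_0|\le y_0$ are
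comparable with an absolute constant. Since
$g(z)=\int\log|z-t|\,d\mu_E(t)+\text{const}$, the function $g(x+iy)$ increases
with $|y|$. Therefore $g\le c_1\mu_E(I)$ in $\Delta$, with $c_1$ absolute.

Suppose that $c_1\mu_E(I)<\min(\sigma,N^{-1}\log2)$. Then $|f|\le4r$ in
$\Delta$ by (\ref{4.4}), and the Schwarz lemma gives $|f-f(x_0)|\le r/2$ on $I$.
But $f(x_0)\le r$, while $f=2r$ at the right endpoint of $I$. This
contradiction proves the lemma.
\epf

\pf{Proof of Theorem \ref{th2}}
Let $r$ be large, and let $E\supset E_r$ and $\sigma$ be as above. By Lemma
\ref{lem5}, Lemma \ref{lem4} applies with $k=k(r)$ and $L=c^{-1}\log r$. In
particular, $k(r)\le L$. Put
$$
m:=\lceil M+2\sigma^{-1}\log r\rceil\le c_2\log r\,\log(k(r)+1).
$$
Then (\ref{2.2}) holds. If $g_E(z)\ge\sigma$, then
$$
\La_m(z,E_r)\ge\La_m(z,E)\ge\frac{r^2}{2(m+1)}>r .
$$
Together with (\ref{4.3}), this gives (\ref{1.5}) with $2\theta$ in place of
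$\theta$. Now (\ref{1.8}) follows from Theorem \ref{th4}. Taking
$\log r=c_3n/\log n$ with a small $c_3$, we obtain (\ref{1.9}).
\epf

\section{Lacunary Products}

The function of Theorem \ref{th3} will be a limit of polynomials $F$. Each step
creates a short and distant interval on which $F$ drops to a prescribed level
$T$. Along with $F$ we construct a function $U$ whose zeros may have fractional
multiplicities. It serves to estimate Green's function from below.

Let $F$ be a real polynomial of degree $D$, and let
$U(z)=\alpha\prod_i|z-\z_i|^{b_i}$ be a finite product with $\alpha,b_i>0$ and
$B:=\sum_ib_i$. The maximum principle for $\log U-Bg_E$ gives the analogue of
(\ref{1.4}),
\begin{equation}\label{5.1}
U(z)\le\|U\|_E\,e^{Bg_E(z)},\qquad z\in\C .
\end{equation}
We call the pair $(F,U)$ admissible if both functions are positive on $\R^+$ and
$2\le B\le D/4$.

Let $(F,U)$ be admissible, $T\ge1$, $1\le\beta\le2$, and $a>0$. Define
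$\ve,\tau>0$ by
$$
U(a)\ve^\beta=1,\qquad F(a)\ve^2\tau^{2D}=T,
$$
and, with $w:=1-z/a$, let
$$
F^*(z):=F(z)(w^2+\ve^2)(w^2+\tau^2)^D,\qquad
U^*(z):=U(z)|w^2+\ve^2|^{\beta/2}.
$$
The pair $(F^*,U^*)$ is admissible, with $D^*=3D+2$ and $B^*=B+\beta$. Let
$W:=[a,a(1+\ve)]$.

\begin{lem}\label{lem6}
Fix $F,U,T,\beta$, as well as $0<\eta<1/2$, $R\ge1$, $K\ge1$, $H\ge T$, and
$m,Z\in\N$. For all sufficiently large $a$ the following is true.

(i) $|F^*/F-1|\le\eta$ for $|z|\le R$. Moreover, $\ve\le1$ and $F^*\le3T$ on $W$.

(ii) On $\R^+$,
$$
F^*\ge(1-\eta)\min(F,T),\qquad F^*/U^*\ge(1-\eta)\min(F/U,T).
$$

(iii) If $|F|\le H(1+U)^4$ on $\{z\in\C:U\le2K\}$, then
$|F^*|\le2H(1+U^*)^4$ on $\{z\in\C:U^*\le K\}$.

(iv) Let $p$ be a polynomial with $\deg p\le m$, $|p(0)|\ge1$, and
$\|p\|_W\le12T$. If $p$ has at least $Z$ zeros in $\{|z|\le R\}$, then it has
at least $Z+\lceil Z\beta/B\rceil$ zeros in $\{|z|\le4a\}$. Zeros are counted
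with multiplicity.
\end{lem}

\pf{Proof}
All limits below are taken as $a\to\infty$. The numbers $\ve$ and $\tau$ are
asymptotic to constant multiples of $a^{-B/\beta}$ and $a^{-1/2+B/(\beta D)}$.
Since $1\le B/\beta\le D/4$, we have $\tau\to0$ and $\ve/\tau\to0$. In
particular, the factors $F^*/F$ and $U^*/U$ tend to $1$ locally uniformly. With
$\phi:=1+w^2/\ve^2$,
\begin{equation}\label{5.2}
F^*(z)=T\,\frac{F(z)}{F(a)}\,\phi\left(1+\frac{w^2}{\tau^2}\right)^D,
\qquad U^*(z)=\frac{U(z)}{U(a)}\,|\phi|^{\beta/2}.
\end{equation}
Furthermore, uniformly for $|w|\le1/2$,
\begin{equation}\label{5.3}
F(z)/F(a)\to(1-w)^D,\qquad U(z)/U(a)\to|1-w|^B .
\end{equation}
On $W$ we have $|w|\le\ve$ and $\phi\le2$, so (i) follows.

(ii) Fix $0<\delta<1/2$ with $(1-\delta)^D>1-\eta$. For real $w$ we have
$\phi\ge\phi^{\beta/2}\ge1$. If $|w|\le\delta$, then (\ref{5.2}) and
(\ref{5.3}) show that $F^*$ and $F^*/U^*$ are at least $(1-\eta)T$ for large
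$a$. If $|w|\ge\delta$, then
$$
F^*\ge\delta^{2D+2}F,\qquad F^*/U^*\ge\delta^{2D+2}F/U .
$$
Both right-hand sides exceed $T$ on a half-line $[X,\infty)$ that does not
depend on $a$. On $[0,X]$ we use the locally uniform convergence.

(iii) Let $U^*(z)\le K$. If $|w|\ge1/2$, then $U^*(z)\ge U(z)/8$ for large $a$.
So $z$ lies in the fixed compact set $\{U\le8K\}$, on which $F^*/F$ and $U^*/U$
tend to $1$. Hence $U(z)\le2K$, and the conclusion follows from the hypothesis.
If $|w|\le1/2$, then (\ref{5.2}) and (\ref{5.3}) give $\phi=O(1)$. Thus
$w=O(\ve)=o(\tau)$, and
$$
|F^*(z)|=(1+o(1))\,T\,U^*(z)^{2/\beta}\le2H(1+U^*(z))^4 .
$$

(iv) Let $a\ge2R$, and let $Z+Y$ be the number of zeros of $p$ in
$\{|z|\le4a\}$. There is a point $x\in W\subset[a,2a]$ at distance at least
$a\ve/(2m+2)$ from all zeros $z_i$ of $p$. The factor $|1-x/z_i|$ is at least
$a/(2R)$ for $Z$ of the zeros, at least $\ve/(8m+8)$ for the other $Y$ zeros in
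the disk, and at least $1/2$ for the rest. Hence
$$
12T\ge|p(x)|\ge\left(\frac a{2R}\right)^Z\left(\frac\ve{8m+8}\right)^Y2^{-m}.
$$
As $Y\le m$, the power $a^{Z-YB/\beta}$ is bounded independently of $a$ and $p$.
If $Y\le\lceil Z\beta/B\rceil-1$, its exponent is at least a fixed positive
number, which is impossible for large $a$.
\epf

\pf{Proof of Theorem \ref{th3}}
We construct real polynomials $P_\nu$ of degrees $d_\nu$, positive on $\R^+$,
starting with $P_0(z):=4(1+z)^8$. Given $P_{\nu-1}$, write $d:=d_{\nu-1}$ and
set
$$
k=k_\nu:=(d+1)^2,\qquad T_\nu:=e^k,\qquad d_\nu:=3^k(d+1)-1,\qquad
K_\nu:=e^{kd_\nu}.
$$
Let $m_\nu$ be the integer part of $(k\log k)/8$.

First we choose the exponents. For every $u>0$ the interval $[u,2u]$ contains a
number with fractional part in $(0,1/2]$. Indeed, take $u$ if $u\le1/2$, and a
number slightly larger than $\lceil u\rceil$ otherwise. Starting from $Z_0:=1$
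and $B_0:=d/4$, we can therefore choose $\beta_j\in[1,2]$ for $j=1,\dots,k$ so
that $t_j:=\beta_jZ_{j-1}/B_{j-1}$ satisfies $\lceil t_j\rceil\ge t_j+1/2$, and
put
$$
Z_j:=Z_{j-1}+\lceil t_j\rceil,\qquad B_j:=B_{j-1}+\beta_j .
$$
Then $k<B_k\le3k$ and
$$
\frac{Z_j}{B_j}\ge\frac{Z_{j-1}}{B_{j-1}}+\frac1{2B_j}
\ge\frac{Z_{j-1}}{B_{j-1}}+\frac1{4(d+j)} .
$$
Summing over $j$, we obtain
\begin{equation}\label{5.4}
Z_k>\frac k4\log\frac{d+k+1}{d+1}\ge\frac{k\log k}8\ge m_\nu .
\end{equation}

Starting from the admissible pair $(P_{\nu-1},|P_{\nu-1}|^{1/4})$, apply Lemma
\ref{lem6} $k$ times. At the $j$-th step use
$$
T=T_\nu,\quad\beta=\beta_j,\quad K=2^{k-j}K_\nu,\quad H=2^{j-1}T_\nu,\quad
m=m_\nu,\quad Z=Z_{j-1}.
$$
If this is the $i$-th step of the whole construction, take $\eta=2^{-i-2}$.
Take $R$ larger than $i$, than $2m_\nu$, and than all earlier values of $R$ and
$4a$. In addition, take it so large that
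$$
\{z:|P_{\nu-1}(z)|\le\exp(k_\nu^2)\}\subset\{z:|z|\le R\}.
$$
Denote the final pair by $(P_\nu,V_\nu)$ and the intervals $W$ by
$W_{\nu,1},\dots,W_{\nu,k}$. The degree of $P_\nu$ is $d_\nu$, and the exponents
of $V_\nu$ add up to $B_k\le3k_\nu$.

The sum of all the numbers $\eta$ is $1/4$. By (i), $P_\nu$ converges locally
uniformly to an entire function $f$, and
\begin{gather}
|f(z)|\le2|P_\nu(z)|\quad\text{if }|P_\nu(z)|\le\exp(k_{\nu+1}^2),
\quad\nu\ge0,\label{5.5}\\
f\le6T_\nu\quad\text{on each }W_{\nu,j}.\label{5.6}
\end{gather}
The sequence $T_\nu$ increases to infinity. Iterating the first inequality in
(ii), we see that $P_\nu\ge2$ on $\R^+$ and
\begin{equation}\label{5.7}
f\ge\tfrac12\min(P_\nu,T_{\nu+1})\quad\text{on }\R^+,\quad\nu\ge0 .
\end{equation}
Hence $f$ satisfies (\ref{1.1}). The initial pair of each stage has $F/U\ge1$ on
$\R^+$ and $|F|=U^4$ in $\C$. So (ii) and (iii) give, for $\nu\ge1$,
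\begin{gather}
V_\nu\le2P_\nu\quad\text{on }\R^+,\label{5.8}\\
|P_\nu(z)|\le e^{2k_\nu}(1+V_\nu(z))^4\quad\text{if }V_\nu(z)\le K_\nu .
\label{5.9}
\end{gather}

We now verify (\ref{1.3}). Fix $s>1$ and let $\sigma:=\log s$. Given $r$, let
$\ell:=\log(2r)$ and define $\nu$ by $k_\nu\le\ell<k_{\nu+1}$. We assume $r$ so
large that $k_\nu\ge14+12\sigma$. Since $2r<T_{\nu+1}$, it follows from
(\ref{5.7}) and (\ref{5.8}) that $P_\nu\le2r$ and $V_\nu\le4r$ on $E_r$.

Let $z\in E_r(s)$. If $\ell\ge d_\nu$, then
$\log|P_\nu(z)|\le(1+\sigma)\ell$ by (\ref{1.4}). If $\ell<d_\nu$, then by
(\ref{5.1}),
$$
\log V_\nu(z)\le\log(4r)+3k_\nu\sigma\le(2+3\sigma)\ell\le\log K_\nu ,
$$
and (\ref{5.9}) applies. In both cases
$$
\log|P_\nu(z)|\le(14+12\sigma)\ell\le k_{\nu+1}^2 .
$$
By (\ref{5.5}), $|f(z)|\le2(2r)^{14+12\sigma}\le r^{15+12\sigma}$ for large $r$,
as required.

It remains to prove (\ref{1.10}). Suppose that $\deg p\le m_\nu$ and
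$$
\|1/f-1/p\|_{\R^+}\le\frac1{12T_\nu}.
$$
By (\ref{5.6}), $0<p\le12T_\nu$ on each $W_{\nu,j}$. By (\ref{5.5}) and
(\ref{5.7}) for $P_0$, we have $2\le f(0)\le8$ and $f(1)\ge512$. As
$T_\nu\ge e^{81}$, this gives $1\le p(0)\le9$ and $|p(1)|\ge2p(0)$. Hence $p$
has a zero in $\{|z|\le2m_\nu\}$, for otherwise
$$
|p(1)/p(0)|\le\left(1+\frac1{2m_\nu}\right)^{m_\nu}<2 .
$$
Applying (iv) successively to $W_{\nu,1},\dots,W_{\nu,k}$, we find that $p$ has
at least $Z_k$ zeros. This contradicts (\ref{5.4}). Therefore
$$
\rho_{m_\nu}(f)\ge\frac{e^{-k_\nu}}{12}.
$$
Since $k_\nu=(8+o(1))\,m_\nu/\log m_\nu$, the inequality (\ref{1.10}) holds for
$n=m_\nu$ and all large $\nu$.
\epf

\end{document}
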